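\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Scale Invariance Identifies Treatment Effects in Games\\ without an Equilibrium Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study treatment effects when a group of any size chooses its treatments by playing a game. No solution concept is imposed. Each group follows its own unknown rule, which may depend on payoffs and potential outcomes, provided that it ignores dominated actions and the unit in which payoffs are measured. Interaction effects may be heterogeneous and of either sign. We prove that direct, indirect, and total marginal treatment effects are point identified from one bounded price instrument per player and arbitrarily small variation in a single variable, such as market size, that scales the interaction. The identified region is sharp. Identification fails, even under Nash equilibrium, if the invariance is dropped or the scale variable takes finitely many values. Sufficiently far inside the support, an explicit estimator attains the minimax rate for H\"older targets, which is logarithmic, and a polynomial rate for analytic targets.
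\end{abstract}

\section{Introduction}

The marginal treatment effect (MTE) describes how the gain from a treatment varies with the unobserved resistance to taking it, and many policy parameters are averages of it (Heckman and Vytlacil, 2005). Its identification rests on a threshold model of individual choice. That model fails when agents decide strategically. An airline's decision to serve a route depends on its rivals' decisions, and fares depend on who enters. A student's decision to join a program depends on which friends join, and so may her grades. Such games have multiple equilibria, so payoffs alone do not determine who is treated.

Hoshino and Yanagi (2023) showed that MTEs can still be point identified in a two-player game of strategic complements. They assume that the players reach a pure strategy Nash equilibrium, that interaction effects are functions of observables, and that a lottery selects among equilibria. Given covariates, the lottery is independent of the instruments, the payoff shocks, and the potential outcomes. They point to larger groups, endogenous selection, and unobserved interaction effects as open difficulties. All three are part of one question: how much must we know about the way a game is played in order to learn the effects of the treatments chosen in it?

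This study shows that very little is needed, if the strength of the interaction varies across groups. We allow any number of players and let each group have its own interaction effects and its own behavior, arbitrarily related to its potential outcomes. Behavior need not be an equilibrium. We require that multiplying all payoffs by a positive constant leaves it unchanged, and that dominated actions are neither chosen nor influential. The instruments are a price or subsidy for each player and one scalar \emph{intensity} that multiplies the strategic part of the payoffs.

Two issues arise. First, the set of shocks that leads to a given treatment profile has an unknown shape, which differs across groups. Derivatives with respect to prices therefore mix different types, and the local instrumental variable (LIV) method does not apply. Second, with bounded prices we cannot remove the interaction by sending payoffs to infinity.

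Our strategy has two steps. We first show that, after a local average, every admissible behavior is a \emph{signed} mixture of non-strategic threshold rules, whose thresholds are linear in the intensity. The observed regression functions are then superpositions of waves that travel at bounded speed, with the intensity playing the role of time. We next prove that such a superposition is determined on a cone by its values near the base. The tip of the cone is the game with zero intensity, where the LIV formula is valid. That game is never observed, and no smoothness is assumed of any primitive.

The results are as follows. Theorem \ref{thm:main} identifies all MTEs, and the distribution of the shocks, on an explicit region. It also identifies the effects of policies that move the instruments outside their support. Theorem \ref{thm:large} allows unbounded interaction effects when prices have large support. Theorem \ref{thm:game} identifies the mean interaction effects under a second round of rationality. Theorem \ref{thm:sharp} shows that the region cannot be enlarged and that the two key assumptions cannot be dropped. Theorem \ref{thm:rate} measures the statistical cost of this generality.

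\bigskip

Besides Hoshino and Yanagi (2023), the closest study is Lee and Salani\'e (2018), who identify MTEs when treatments follow a known combination of threshold crossing rules. Wu (2025) identifies marginal spillover effects when each player follows a single threshold rule. Balat and Han (2023) and Acerenza et al.\ (2026) maintain Nash equilibrium without specifying its selection, and obtain bounds. To our knowledge, no earlier work point identifies MTEs in games with heterogeneous, payoff-dependent behavior and no solution concept.

In the econometrics of games, payoffs are commonly identified through large support (Tamer, 2003; Ciliberto and Tamer, 2009; Kline, 2015). Kline (2016) treats bounded regressors using a unimodality condition, and Jun and Pinkse (2020) bound counterfactual predictions. Invariance to the scale of payoffs is a classical requirement on equilibrium selection (Harsanyi and Selten, 1988). Bajari, Hong and Ryan (2010) combine it with large support to identify selection probabilities. Here it is imposed group by group and used with bounded support.

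Our methods also have precedents. Extrapolation from regressors with limited variation is familiar in random coefficient models (Beran and Millar, 1994; Masten, 2018; Gaillac and Gautier, 2021), including the single-agent treatment model of Gautier and Hoderlein (2015). These studies recover a whole distribution under global support or moment conditions. The proof of Theorem \ref{thm:large} is in that tradition, whereas Theorem \ref{thm:main} is local. Its continuation step is a version of Holmgren's uniqueness theorem. We give a self-contained proof, which borrows the sweeping argument of John (1949) and the repeated-convolution cutoffs of Ehrenpreis (see H\"ormander, 1990, Chapters 1 and 8). Boman and Quinto (1987) use Holmgren's method for Radon transforms.

\bigskip

Section \ref{sec:model} introduces the model. Section \ref{sec:id} presents the identification results, and Section \ref{sec:est} studies estimation. Section \ref{sec:concl} concludes. All proofs are in Appendix \ref{sec:proof}.

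\section{Model}\label{sec:model}

A group has players $j=1,\dots,J$ and a treatment profile $D\in\{0,1\}^J$. For each profile $d$, let $Y^{(d)}$ be an integrable potential outcome, which may refer to one player or to the group. We observe $D$, $Y=Y^{(D)}$, and instruments $A\in\bR^J$ and $S>0$. The whole analysis may be conditioned on covariates, which we suppress. Inequalities between vectors are coordinatewise.

\subsection{Strategic treatment decision}

Player $j$'s payoff is
\begin{equation}\label{eq:payoff}
 u_j(d)=d_j\,\bigl[A_j-V_j+S\,\Delta_j(d_{-j})\bigr].
\end{equation}
Here $A_j$ is a subsidy or a negative price, $V_j$ is unobserved resistance, and $S$ is the intensity. The interaction effects $\Delta_j(d_{-j})$ are unobserved and random.\footnote{A positive random coefficient on $A_j$ can be absorbed into $V_j$ and $\Delta_j$ by division.}

In an entry game in the style of Bresnahan and Reiss (1991), $S$ is market size, $\Delta_j(d_{-j})$ is variable profit per consumer, and $V_j-A_j$ is the fixed cost. In an experiment on social image, $A_j$ is a randomized subsidy and $S$ is the randomized probability that decisions are shown to the group.

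\subsection{Incompleteness}

The payoffs do not determine $D$. We let each group complete the model in its own way. Its \emph{type} $\omega$ consists of $V$, $\Delta$, the potential outcomes, and a function $q$. For each $(a,s)\in\bR^J\times(0,\infty)$, $q^{(d)}(a,s)$ is the probability that this group chooses $d$ when the instruments equal $(a,s)$. We assume that $q$ is jointly measurable in $(\omega,a,s)$. The dependence among the components of $\omega$ is unrestricted.

Let $Q=\prod_j[\underline t_j,\bar t_j]$ be a known box such that $-\Delta_j(d_{-j})\in[\underline t_j,\bar t_j]$ for all $j$ and $d_{-j}$. Treatment is then strictly dominant for $j$ if $a_j>V_j+s\bar t_j$, and strictly dominated if $a_j<V_j+s\underline t_j$. We write $Q_\varepsilon=Q+[-\varepsilon,\varepsilon]^J$.

\begin{assumption}\label{as:rule}
Every type satisfies the following.
\begin{enumerate}[(i)]
\item $q(V+rx,rs)=q(V+x,s)$ for all $x\in\bR^J$ and $r,s>0$.
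\item Player $j$ is treated with probability one if $a_j>V_j+s\bar t_j$, and with probability zero if $a_j<V_j+s\underline t_j$.
\item On each of the two half-lines in (ii), $q(a,s)$ does not vary with $a_j$.
\end{enumerate}
\end{assumption}

The payoffs at $(V+rx,rs)$ are $r$ times those at $(V+x,s)$. Thus (i) says that the unit of payoffs is irrelevant. Condition (iii) says that once a player's choice is settled by dominance, strengthening her incentive changes nobody's behavior.

The assumption holds for pure or mixed Nash equilibrium with any selection that depends on the type and the set of equilibria. It also holds for payoff-dependent selections, such as the equilibrium with the highest total payoff or the risk-dominant equilibrium of a two-player game. It covers level-$k$ reasoning and best-response dynamics from a type-specific starting point. Different groups may use different rules. The assumption excludes instruments that act as focal points apart from payoffs and, in general, private information about $V$.

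\section{Identification}\label{sec:id}

A \emph{structure} is a distribution of types. A parameter is identified if it is the same in any two structures that satisfy the stated assumptions and generate the same distribution of $(Y,D,A,S)$.

\begin{assumption}\label{as:iv}
\hfill
\begin{enumerate}[(i)]
\item $(A,S)$ is independent of $\omega$.
\item There are an open set $\cA\subset\bR^J$ and a non-isolated point $s_0>0$ of the support of $S$ such that, for almost every value $s$ of $S$ near $s_0$, $A$ has a positive density on $\cA$ given $S=s$.
\end{enumerate}
\end{assumption}

The set $\cA$ may be bounded, and $S$ may be confined to an arbitrarily short interval far from zero.

\subsection{Identification of the marginal treatment effects}

The marginal treatment response (MTR) is $m^{(d)}(v)=\bE[Y^{(d)}\mid V=v]$. The direct, indirect, and total MTEs are differences $m^{(d)}(v)-m^{(d')}(v)$, where $d$ and $d'$ differ in a player's own treatment, in her partners' treatments, or in all treatments.

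For a bounded measurable function $\varphi$ and $s>0$, define
\[
 \psi^{(d)}(a,s)=\bE\bigl[\varphi(Y^{(d)})\,q^{(d)}(a,s)\bigr].
\]
As $\varphi$ and $d$ vary, these functions give the distribution of $(Y,D)$ under a policy that sets the instruments to $(a,s)$. At almost every observed value of the instruments, $\psi^{(d)}(a,s)=\bE[\varphi(Y)\one\{D=d\}\mid A=a,S=s]$. Let $e_j=2d_j-1$ and $O_d=\{x:e_jx_j>0\text{ for all }j\}$. For the game without interaction, define
\[
 \psi^{(d)}(a,0)=\bE\bigl[\varphi(Y^{(d)})\,\one\{a-V\in O_d\}\bigr].
\]

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{as:rule} and \ref{as:iv} hold, and fix any $d\in\{0,1\}^J$.
\begin{enumerate}[(i)]
\item If $s\ge0$ and $a+(s_0-s)Q\subset\cA$, then $\psi^{(d)}(\cdot,s)$ is identified almost everywhere in a neighborhood of $a$.
\item The joint distribution of $(Y^{(d)},V)$ is identified on the event $\{V\in\cV\}$, where
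\[
 \cV=\{v:\ v+s_0Q\subset\cA\}.
\]
In particular, all MTRs and MTEs are identified at almost every value of $V$ in $\cV$.
\end{enumerate}
\end{theorem}

The box $v+s_0Q$ is the set of prices at which Assumption \ref{as:rule}(ii) settles no player's choice in a group with resistance $v$. The MTE at $v$ is identified as soon as the instruments cover this box. When $Q=\{0\}$, this is the classical statement that the MTE is identified on the range of the instruments.

We sketch the argument. Lemma \ref{lem:signed} shows that the average of $\psi^{(d)}(\cdot,s)$ over the cube $a+[-\varepsilon s,\varepsilon s]^J$ equals
\begin{equation}\label{eq:rep}
 \bE\Bigl[\varphi(Y^{(d)})\int_{Q_\varepsilon}\one\{a-V-st\in O_d\}\,\nu(t)\,dt\Bigr],
 \qquad\text{where }\int_{Q_\varepsilon}\nu(t)\,dt=1 .
\end{equation}
The type-specific signed density $\nu$ carries all the information about behavior. The integrand is constant along lines of direction $(t,1)$ in $(a,s)$-space. Every such line through $(v,0)$ crosses the hyperplane $s=s_0$ within $v+s_0Q_\varepsilon$, where we have data. Lemma \ref{lem:cone} shows that this suffices to continue \eqref{eq:rep} to $(v,0)$. At $s=0$ the density $\nu$ integrates out, so we never need to identify it.

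\begin{remark}[Policy effects]
Part (i) identifies the distribution of treatments and outcomes under any policy that fixes $s$ and assigns continuously distributed prices within $\{a:a+(s_0-s)Q\subset\cA\}$. Groups may switch equilibria in response to the policy.
\end{remark}

\begin{remark}[Hoshino and Yanagi, 2023]
Their game has the form \eqref{eq:payoff} with $J=2$ once we condition on the ratio of the two interaction effects, with $A_j$ equal to the stand-alone payoff index. If the marginal distributions of the shocks are known, as in their Section 4, then $A$ and $S$ are recovered by parts (i)--(ii) of their Theorem 3.1, which do not involve selection. Their lottery can then be replaced by any selection that satisfies Assumption \ref{as:rule}. Our result does not contain theirs. They need no cardinal measure of payoffs, and they use variation near one corner of the multiplicity region only.
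\end{remark}

\begin{remark}[Multivalued treatments]
Suppose that each player has finitely many treatments, each with its own subsidy and resistance. Fix $d$, and use as coordinates the differences in net subsidy between $d_j$ and each alternative of each player. The proof needs only that $q^{(d)}$ is a function of these coordinates divided by $s$, which is zero when one of them is below a bound, is constant in each of them above a bound, and is one when all are above it. Theorem \ref{thm:main} therefore holds in these coordinates if behavior is scale invariant and dominated treatments are neither chosen nor influential.
\end{remark}

With large support, we need neither a bound on the interaction effects nor Assumption \ref{as:rule}(iii).

\begin{theorem}\label{thm:large}
Suppose that Assumption \ref{as:rule}(i)--(ii) holds with a type-specific box $[-T,T]^J$ in place of $Q$, and that $\bE\exp\{c(|V|_1+T)\}<\infty$ for some $c>0$. If Assumption \ref{as:iv} holds with $\cA=\bR^J$, then the joint distribution of $(Y^{(d)},V)$ is identified for every $d$.
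\end{theorem}

\subsection{Identification of the interaction effects}

The MTEs were identified without knowledge of the game. To identify the interaction effects, we must link them to behavior.

\begin{assumption}\label{as:game}
\hfill
\begin{enumerate}[(i)]
\item If Assumption \ref{as:rule}(ii) settles the choices of all players other than $j$, then $j$ plays a best response to them.
\item $\bE[\Delta_j(d_{-j})\mid V]$ equals a constant $\bar\Delta_j(d_{-j})$ for all $j$ and $d_{-j}$.
\item On $\cV$, the vector $V$ has a continuously differentiable density $f$, and the functions $\partial_1f,\dots,\partial_Jf$ are linearly independent.
\end{enumerate}
\end{assumption}

Condition (iii) holds, for example, for any nondegenerate normal density if $\cV$ is nonempty.

\begin{theorem}\label{thm:game}
Under Assumptions \ref{as:rule}, \ref{as:iv}, and \ref{as:game}, all $J2^{J-1}$ mean interaction effects $\bar\Delta_j(d_{-j})$ are identified.
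\end{theorem}

\subsection{Necessity of the conditions}

Say that $m^{(d)}(v)$ is \emph{undetermined} if two structures generate the same data, both have standard normal $V$ and continuous MTRs, and they disagree on $m^{(d)}(v)$. The \emph{unanimity game} has $J\ge2$, $\Delta_j(d_{-j})=\prod_{i\ne j}d_i$, and $Q=[-1,0]^J$. For $J=2$ it is the game of Hoshino and Yanagi (2023) with interaction effect $S$. We write $0$ for the profile in which nobody is treated.

\begin{theorem}\label{thm:sharp}
Maintain Assumption \ref{as:iv}(i).
\begin{enumerate}[(i)]
\item Let $\cA$ be a box with closure $\bar\cA$, let $(A,S)\in\bar\cA\times[s_0,\infty)$, and let $0\in Q$. If $v+s_0Q\not\subset\bar\cA$, then $m^{(d)}(v)$ is undetermined under Assumption \ref{as:rule} for every $d$.
\item If $S$ takes finitely many values, then in the unanimity game $m^{(0)}(v)$ is undetermined under Assumption \ref{as:rule} at every $v$.
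\item If $S\in[s_0,s_1]$ with $0<s_0<s_1<\infty$, then in the unanimity game $m^{(0)}(v)$ is undetermined under Assumption \ref{as:rule}(ii)--(iii) at every $v$.
\end{enumerate}
Parts (ii) and (iii) hold even if $A$ has full support and every group plays a pure strategy Nash equilibrium.
\end{theorem}

Thus, in the setting of (i), the region $\cV$ is sharp up to its boundary. By (iii), Nash equilibrium with known payoffs does not identify the MTE, although scale invariance and dominance do.

\section{Estimation and Asymptotics}\label{sec:est}

Fix $d$, $v$, and $\varepsilon>0$, and let $b=\max_{t\in Q_\varepsilon}|t|_1$.

\begin{assumption}\label{as:est}
\hfill
\begin{enumerate}[(i)]
\item The sample $\{(Y_i,D_i,A_i,S_i)\}_{i=1}^n$ of groups is independent and identically distributed, and all potential outcomes lie in $[0,1]$.
\item $S\ge s_0>0$, and $(A,S)$ has a known density $p$ that is bounded away from zero on $(v+[-5\delta,5\delta]^J)\times[s_0,s_1]$, where $s_1>s_0$ and $\delta\ge14s_1b$.
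\end{enumerate}
\end{assumption}

Condition (ii) is stronger than $v\in\cV$. It lets us extrapolate to zero intensity in one explicit step. We have not optimized the constants, and we do not prove a rate on the rest of $\cV$.

\subsection{The estimator}

Let $u_{K,\delta}$ be the density of the average of $K$ independent uniform vectors on $[-\delta,\delta]^J$. Take a smooth $\eta_0:\bR^J\to[0,1]$ that is one on $[-2\delta,2\delta]^J$ and zero outside $[-3\delta,3\delta]^J$. Take a kernel $k$ whose Fourier transform $\hat k$ is smooth, real, even, one on $[-1/2,1/2]^J$, and zero outside $[-1,1]^J$. Set
\[
 \eta_K=u_{K,\delta}*\eta_0,\qquad \Lambda=4K/\delta,\qquad \zeta_K(y)=\eta_K(y)\,\Lambda^Jk(\Lambda y).
\]
Let $\ell_K$ be the polynomial of degree less than $K$ such that $\int_{s_0}^{s_1}\ell_K(s)P(s)\,ds=P(0)$ for every polynomial $P$ of degree less than $K$. Define
\[
 w_K(a,s)=\frac{\ell_K(s)\one\{s_0\le s\le s_1\}}{(2\varepsilon s)^J}
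 \sum_{\iota\in\{-1,1\}^J}\Bigl(\prod_je_j\iota_j\Bigr)\zeta_K(a-v-\varepsilon s\iota).
\]
Our estimator is the weighted mean
\[
 \hat m^{(d)}(v)=\frac{\sum_iY_i\one\{D_i=d\}\,w_K(A_i,S_i)/p(A_i,S_i)}
 {\sum_i\one\{D_i=d\}\,w_K(A_i,S_i)/p(A_i,S_i)},
\]
truncated to $[0,1]$ and set to zero if the denominator vanishes. MTEs are estimated by differences. The game is neither estimated nor solved.

\subsection{Asymptotics}

Consider structures that satisfy Assumptions \ref{as:rule}, \ref{as:iv}(i), and \ref{as:est}, in which $V$ has a density $f$ with $f(v)\ge1/L$. Let $\mathcal H_\beta(L)$ be the class in which $g=f$ and $g=m^{(d)}f$ have H\"older norm of order $\beta>0$ at most $L$ on $v+[-5\delta,5\delta]^J$. Let $\mathcal H_{\rm an}(L)$ be the class in which both satisfy $|\partial^\alpha g|\le L^{|\alpha|+1}\alpha!$ on this cube for all $\alpha$. Neither class imposes smoothness on behavior.

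\begin{theorem}\label{thm:rate}
Let $K=\lceil\gamma\log n\rceil$ for a sufficiently small $\gamma>0$.
\begin{enumerate}[(i)]
\item $\sup_{\mathcal H_\beta(L)}\bE|\hat m^{(d)}(v)-m^{(d)}(v)|=O((\log n)^{-\beta})$.
\item $\sup_{\mathcal H_{\rm an}(L)}\bE|\hat m^{(d)}(v)-m^{(d)}(v)|=O(n^{-c})$ for some $c>0$.
\item Let $d=0$ and let $L$ be sufficiently large. There is $c>0$ such that, for large $n$, every estimator $\tilde m$ satisfies $\sup\bE|\tilde m-m^{(0)}(v)|\ge c(\log n)^{-\beta}$. The supremum is over the structures in $\mathcal H_\beta(L)$ in which every group plays a pure strategy Nash equilibrium of the unanimity game.
\end{enumerate}
\end{theorem}

By (iii), the logarithmic rate is already forced by unknown endogenous selection. In this game, also giving up equilibrium play and homogeneous interaction effects does not worsen it.

\begin{remark}[Finitely many intensities]\label{rem:finite}
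Suppose instead that $S$ takes $K$ distinct values in $(0,s_1]$, and that $A$ has a positive density on $v+[-5\delta,5\delta]^J$ given each. The identified set for $m^{(d)}(v)$ then has diameter $O(K^{-\beta})$ under the H\"older condition and $O(e^{-cK})$ under the analytic condition.
\end{remark}

\section{Conclusion}\label{sec:concl}

We showed that treatment effects in games can be point identified without a theory of how the game is played. Scale invariance, dominance, and a small amount of variation in the intensity of interaction suffice, for any number of players and with bounded instruments. For experiments, this suggests randomizing the strength of the interaction along with individual incentives.

Several questions remain. We took the intensity to be observed and excluded from the outcomes, and we did not treat private information about $V$. It would also be useful to have rates up to the boundary of $\cV$, and restrictions on behavior that permit faster rates without fixing the selection.

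\appendix
\section{Appendix: Proofs of Theorems}\label{sec:proof}

We fix $d$, drop it from $\psi^{(d)}$ and $O_d$, and write $W=\varphi(Y^{(d)})$ and $\kappa(x)=q^{(d)}(V+x,1)$. By Assumption \ref{as:rule}(i),
\begin{equation}\label{eq:kappa}
 \psi(a,s)=\bE\bigl[W\kappa((a-V)/s)\bigr],\qquad s>0 .
\end{equation}

We use two elementary bounds. The density $u_{K,\delta}$ is the $K$-fold convolution of the uniform density on $[-\delta/K,\delta/K]^J$. The derivative of one factor in direction $t$ is a measure of total variation at most $|t|_1K/\delta$. Hence, for bounded smooth $F$,
\begin{equation}\label{eq:deriv}
 \bigl|(t\cdot\nabla)^l(u_{K,\delta}*F)\bigr|\le(|t|_1K/\delta)^l\sup|F|,\qquad 0\le l\le K .
\end{equation}
Next, if a smooth function $\Phi$ has $K$ distinct zeros in an interval $I$ of length $\rho$, then the remainder formula for polynomial interpolation and $K!\ge(K/e)^K$ give
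\begin{equation}\label{eq:interp}
 \sup_I|\Phi|\le(e\rho/K)^K\sup_I|\Phi^{(K)}| .
\end{equation}
The three lemmas are stated and proved in Section \ref{sec:lemmas}.

\subsection{Proofs of the theorems in Section \ref{sec:id}}

\subsubsection*{Proof of Theorem \ref{thm:main}}

\paragraph{Proof of (i).}
Take two structures that generate the same data. By Assumption \ref{as:iv}, their functions $\psi(\cdot,s)$ agree almost everywhere on $\cA$ for almost every value $s$ of $S$ near $s_0$. Every punctured neighborhood of $s_0$ has positive probability. Hence they agree for all $s$ in a bounded set $\mathcal S^*\subset(0,\infty)$ that accumulates at $s_0$.

Let $\varrho_\varepsilon$ be a smooth density supported in $[-\varepsilon,\varepsilon]^J$, and take $\nu$ from Lemma \ref{lem:signed}. For $(a,s)\in\bR^{J+1}$, let $U_\varepsilon(a,s)$ be the difference between the two structures in
\[
 \bE\Bigl[W\int_{Q_\varepsilon}(\varrho_\varepsilon*\one_O)(a-V-st)\,\nu(t)\,dt\Bigr].
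\]
This is a $Q_\varepsilon$-superposition in the sense of Section \ref{sec:lemmas}. For $s>0$, Lemma \ref{lem:signed} and \eqref{eq:kappa} show that $U_\varepsilon(\cdot,s)$ is the difference in $\psi(\cdot,s)$, convolved with a probability density supported in $[-\varepsilon(1+s),\varepsilon(1+s)]^J$. The same holds for $s=0$ because $\int\nu=1$.

Fix $(a^0,s^0)$ with $s^0\ge0$ and $a^0+(s_0-s^0)Q\subset\cA$. Choose a closed ball $B$ around $a^0$, and an open set $\cA'$ with compact closure in $\cA$, such that $B+(s_0-s^0)Q\subset\cA'$. For small $\varepsilon$, we have $B+(s_0-s^0)Q_\varepsilon\subset\cA'$ and $U_\varepsilon=0$ on $\cA'\times\mathcal S^*$. Lemma \ref{lem:cone} gives $U_\varepsilon(\cdot,s^0)=0$ on $B$. As $\varepsilon\to0$, $U_\varepsilon(\cdot,s^0)$ converges in $L^1(B)$ to the difference in $\psi(\cdot,s^0)$, which must therefore vanish almost everywhere on $B$.

\paragraph{Proof of (ii).}
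The set $\cV$ is open, and $\psi(\cdot,0)$ is identified almost everywhere on it by (i). For $\chi\in C_c^\infty(\cV)$, Fubini's theorem gives
\[
 \int\partial_1\cdots\partial_J\chi(a)\,\psi(a,0)\,da=\Bigl(\prod_j(-e_j)\Bigr)\bE\bigl[\varphi(Y^{(d)})\chi(V)\bigr].
\]
As $\varphi$ and $\chi$ vary, the right-hand side determines the distribution of $(Y^{(d)},V)$ on $\{V\in\cV\}$. \qed

\subsubsection*{Proof of Theorem \ref{thm:large}}

After changing the signs of $(a_j,V_j)$ where $d_j=0$, we may assume that $O$ is the positive orthant. Then $\kappa(x)=0$ if some $x_j<-T$, and $\kappa(x)=1$ if all $x_j>T$. For $\lambda\in(0,\lambda_0)^J$, \eqref{eq:kappa} gives
\[
 \Bigl(\prod_j\lambda_j\Bigr)\int e^{-\lambda\cdot a}\psi(a,s)\,da=\bE\bigl[We^{-\lambda\cdot V}R(s)\bigr],
 \qquad R(s)=\Bigl(\prod_js\lambda_j\Bigr)\int e^{-s\lambda\cdot x}\kappa(x)\,dx .
\]
On the strip $0<\operatorname{Re}s<2s_0$, the function $R$ is holomorphic and $|R(s)|\le(|s|/\operatorname{Re}s)^Je^{2s_0|\lambda|_1T}$. Given two structures that generate the same data, choose $\lambda_0$ so small that $e^{-\lambda\cdot V+2s_0|\lambda|_1T}$ is integrable in both. The two expectations are then holomorphic on the strip. They agree on a set accumulating at $s_0$, and hence everywhere on the strip.

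For real $s>0$, we have $e^{-s|\lambda|_1T}\le R(s)\le e^{s|\lambda|_1T}$. Letting $s\downarrow0$, dominated convergence shows that the structures agree on $\bE[We^{-\lambda\cdot V}]$ for an open set of $\lambda$. Uniqueness of Laplace transforms of signed measures, applied for each $\varphi$, gives the result. \qed

\subsubsection*{Proof of Theorem \ref{thm:game}}

Take $\varphi=1$. Let $\Delta^{(d)}=(\Delta_j(d_{-j}))_{j}$ and let $\bar\Delta^{(d)}$ be its mean. Suppose that at most one coordinate of $x$ lies in its interval $[\underline t_j,\bar t_j]$. Then Assumptions \ref{as:rule}(ii) and \ref{as:game}(i) give $\kappa(x)=\one_O(x+\Delta^{(d)})$, except on a Lebesgue-null set of ties.

Fix $\chi\in C_c^\infty(\cV)$. The points $a\in\operatorname{supp}\chi$ at which two or more coordinates of $(a-V)/s$ lie in their intervals have Lebesgue measure $O(s^2)$, uniformly in $V$. Therefore
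\[
 N(s):=\int\chi(a)\psi(a,s)\,da=\bE\,\Gamma(V-s\Delta^{(d)})+O(s^2),\qquad \Gamma(y)=\int_O\chi(y+x)\,dx .
\]
The function $\Gamma$ is smooth with bounded derivatives. By Assumption \ref{as:game}(ii),
\[
 N'(0+)=-\bar\Delta^{(d)}\cdot\bE\nabla\Gamma(V)=-\bar\Delta^{(d)}\cdot\int\nabla\chi(a)\,\psi(a,0)\,da .
\]
Theorem \ref{thm:main}(i) identifies $N(s)$ for all small $s\ge0$, as well as the last integral. If two structures generate the same data and their values of $\bar\Delta^{(d)}$ differ by $c$, then $c\cdot\nabla\psi(\cdot,0)=0$ on $\cV$ in the sense of distributions. Applying $\partial_1\cdots\partial_J$ gives $c\cdot\nabla f=0$ on $\cV$, so $c=0$. \qed

\subsubsection*{Proof of Theorem \ref{thm:sharp}}

Throughout, $V$ has the standard normal density $f$. The potential outcome in question is binary, and all others are zero. We compare a structure with $\theta=0$ to one with a small $\theta\ne0$.

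\paragraph{Proof of (i).}
For some $j$, either $v_j+s_0\bar t_j$ lies above the $j$th side of $\bar\cA$, or $v_j+s_0\underline t_j$ lies below it. Fix $t\in Q$ whose $j$th coordinate is that endpoint. Let $\Delta_i\equiv-t_i$ and $D_i=\one\{A_i>V_i+St_i\}$ for every player $i$. Since $\underline t_j\le0\le\bar t_j$, there is an open interval $I\ni v_j$ such that $D_j$ is constant over $V_j\in I$ and $(A,S)\in\bar\cA\times[s_0,\infty)$. The other choices do not depend on $V_j$.

Take $g\in C_c^\infty$ supported in $\{y:y_j\in I\}$, with $\int g(y)\,dy_j\equiv0$ and $g(v)\ne0$. Set $\Pr[Y^{(d)}=1\mid V]=1/2+\theta g(V)/f(V)$. The distribution of the data does not depend on $\theta$, but $m^{(d)}(v)$ does.

\paragraph{Proof of (ii).}
Write $x=(a-V)/s$. The unanimity game is supermodular, so it has a least pure equilibrium. This equilibrium is $0$ exactly when $x\le0$. Full treatment is an equilibrium whenever all $x_j>-1$.

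Give each group a vector $t$, uniform on $(-1,0)^J$ and independent of $V$. The group chooses full treatment if $x>t$, and the least equilibrium otherwise. This satisfies Assumption \ref{as:rule}, and
\[
 \one\{D=0\}=\prod_j\one\{V_j\ge a_j\}-\prod_j\bigl(\one\{V_j\ge a_j\}-\one\{V_j+st_j\ge a_j\}\bigr).
\]
For a smooth function $h$ on $\bR^2$ supported in $[-1,1]\times[-1,0]$, set
\begin{equation}\label{eq:perturb}
 \Pr[Y^{(0)}=1\mid V,t]=\frac12+\frac{\theta}{f(V)}\prod_jh(V_j-v_j,t_j).
\end{equation}
The distribution of $D$ given $(A,S)$ does not depend on $\theta$. Relative to $\theta=0$, the probability $\Pr[Y=1,D=0\mid A=a,S=s]$ changes by
\begin{equation}\label{eq:change}
 \theta\Bigl[\prod_j\alpha_j-\prod_j(\alpha_j-\mu_j)\Bigr],
\end{equation}
where
\[
 \alpha_j=\iint h(y,r)\one\{v_j+y\ge a_j\}\,dy\,dr,\qquad
 \mu_j=\iint h(y,r)\one\{v_j+y+sr\ge a_j\}\,dy\,dr .
\]
The value $m^{(0)}(v)$ changes by $\theta\,(\int h(0,r)\,dr)^J/f(v)$.

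Let $\sigma_1,\dots,\sigma_K$ be the values of $S$, and take
\[
 h=\prod_{l=1}^K(\partial_r-\sigma_l\partial_y)\,[H(y)\varrho(r)],
\]
where $H\in C_c^\infty(-1,1)$ has $H^{(K)}(0)\ne0$ and $\varrho\in C_c^\infty(-1,0)$ is a density. The operator $\partial_r-\sigma_l\partial_y$ annihilates functions of $y+\sigma_lr$. Hence $\mu_j=0$ at each $s=\sigma_l$, and \eqref{eq:change} vanishes. However, $\int h(0,r)\,dr=H^{(K)}(0)\prod_l(-\sigma_l)\ne0$.

\paragraph{Proof of (iii).}
Take $H\in C_c^\infty(\bR^J)$ such that $g=\partial_1\cdots\partial_JH$ has $g(v)\ne0$. Set $\Pr[Y^{(0)}=1\mid V]=1/2+\theta g(V)/f(V)$ with $|\theta g/f|\le1/8$. Let $B_{a,s}=\prod_j[a_j,a_j+s)$.

If $V\notin B_{a,s}$, the group plays the least equilibrium. If $V\in B_{a,s}$, both $0$ and full treatment are equilibria. The group then randomizes between them, with probabilities that depend on $Y^{(0)}$, so that
\[
 \Pr[Y^{(0)}=1,D=0\mid V,a,s]=\tfrac14+c(a,s),\qquad
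 \Pr[Y^{(0)}=0,D=0\mid V,a,s]=\tfrac14-c(a,s).
\]
This is feasible if $|c|\le1/8$, and it satisfies Assumption \ref{as:rule}(ii)--(iii). The distribution of the data does not depend on $\theta$ if
\[
 c(a,s)=-\frac{\theta}{\Pr[V\in B_{a,s}]}\int_{\{y\ge a\}\setminus B_{a,s}}g(y)\,dy .
\]
The integral is a signed sum of values of $H$ at vertices of $B_{a,s}$. It is therefore bounded, and it vanishes outside a compact subset of $\bR^J\times[s_0,s_1]$. On that subset the denominator is bounded away from zero. Hence $|c|\le1/8$ for small $\theta$. \qed

\subsection{Proof of the theorem in Section \ref{sec:est}}

Constants $C,c>0$ do not depend on $K$, on $n$, or on the structure within its class.

\paragraph{Proof of (i) and (ii).}
Let $(W,g)$ be $(Y^{(d)},m^{(d)}f)$ or $(1,f)$. Let $\hat g_n$ be the numerator or denominator of the estimator, respectively, divided by $n$. Use \eqref{eq:kappa} and substitute $a=V+s(t+\varepsilon\iota)$ in each term of $w_K$. By the definition of $\nu$ in Lemma \ref{lem:signed},
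\[
 \bE\hat g_n=\int_{s_0}^{s_1}\ell_K(s)\Phi(s)\,ds,\qquad
 \Phi(s)=\bE\Bigl[W\int\zeta_K(V+st-v)\,\nu(t)\,dt\Bigr].
\]
We bound the extrapolation, smoothing, and sampling errors in turn.

\emph{Extrapolation.} Since $\hat k$ is supported in $[-1,1]^J$, we have $|(t\cdot\nabla)^l[k(\Lambda\,\cdot)]|\le C(|t|_1\Lambda)^l$ for all $l$. With \eqref{eq:deriv} and the Leibniz rule, this gives $\sup|\Phi^{(K)}|\le CK^J(5bK/\delta)^K$.

Let $P$ be the projection of $\Phi$ in $L^2[s_0,s_1]$ onto polynomials of degree less than $K$. Then $\bE\hat g_n=P(0)$. The residual $\Phi-P$ is orthogonal to these polynomials, so it has at least $K$ distinct zeros in $[s_0,s_1]$. Applying \eqref{eq:interp} on $[0,s_1]$ gives
\begin{equation}\label{eq:extrap}
 |\bE\hat g_n-\Phi(0)|\le CK^J(5es_1b/\delta)^K\le CK^J(5e/14)^K\le Ce^{-cK}.
\end{equation}

\emph{Smoothing.} Put $G(y)=\eta_K(y)g(v+y)$. Since $\int\nu=1$, we have $\Phi(0)=\int\Lambda^Jk(\Lambda y)G(y)\,dy$. Note that $\eta_K$ is one on $[-\delta,\delta]^J$ and zero outside $[-4\delta,4\delta]^J$.

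In the H\"older case, let $P_g$ be the Taylor polynomial of $g(v+\cdot)$ at zero of degree $\lceil\beta\rceil-1$. Then $|G(y)-P_g(y)|\le C|y|^\beta$ on $\bR^J$. The kernel $k$ is a Schwartz function with integral one, and all its other moments vanish. Hence $|\Phi(0)-g(v)|\le CK^{-\beta}$.

In the analytic case, let $l=\lfloor K\min\{1,1/(2L\delta)\}\rfloor$. By \eqref{eq:deriv} and the Leibniz rule, $|\partial_j^lG|\le L(K/\delta+Ll)^l\le L(3K/(2\delta))^l$ for each $j$. Thus the Fourier transform satisfies $|\hat G(\xi)|\le C(3K/(2\delta|\xi|_\infty))^l$. Since $\hat k(\xi/\Lambda)=1$ for $|\xi|_\infty\le2K/\delta$, Fourier inversion gives, for $l>J$,
\[
 |\Phi(0)-g(v)|\le C\int_{|\xi|_\infty>2K/\delta}|\hat G(\xi)|\,d\xi\le CK^J(3/4)^l\le Ce^{-cK}.
\]

\emph{Sampling.} We have $\ell_K(s)=\sum_{l<K}P_l(0)P_l(s)$, where the $P_l$ are the orthonormal Legendre polynomials on $[s_0,s_1]$. These grow at most geometrically in $l$ on $[0,s_1]$. Also, $w_K$ is supported where $p$ is bounded below, because $\varepsilon s_1\le\delta$. Hence $|w_K/p|\le e^{CK}$ and $\bE|\hat g_n-\bE\hat g_n|\le e^{CK}n^{-1/2}$, which is $O(n^{-1/4})$ for small $\gamma$.

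Finally, $f(v)\ge1/L$ and the estimator lies in $[0,1]$. Its error is therefore at most a constant times the sum of the errors in the numerator and the denominator. This proves (i) and (ii).

For Remark \ref{rem:finite}, the same substitution shows that $\Phi$ is identified at each of the $K$ values of $S$. Apply \eqref{eq:interp} to the difference in $\Phi$ between two structures, as in \eqref{eq:extrap}, and add the smoothing errors.

\paragraph{Proof of (iii).}
We use the structures \eqref{eq:perturb} with a different $h$. Take a smooth $H_0:\bR\to[0,1]$ that is one on $[-1/2,1/2]$ and zero outside $[-3/4,3/4]$, and a smooth density $\varrho_0$ supported in $[-3/4,-1/4]$. Let $H_K$ and $\varrho_K$ be their convolutions with the one-dimensional density $u_{K,1/4}$. In this part, set
\[
 K=\lceil2\log n\rceil,\quad \Omega=4eK(1+1/s_0),\quad \theta=\Omega^{-\beta},\quad
 h(y,r)=H_K(y)\cos(\Omega y)\varrho_K(r).
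\]
For large $n$, \eqref{eq:perturb} is a probability. By \eqref{eq:deriv}, the derivatives of $\prod_jH_K(y_j)\cos(\Omega y_j)$ of order $l\le\lceil\beta\rceil$ are $O(\Omega^l)$, so its H\"older norm is $O(\Omega^\beta)$. Hence this structure and the one with $\theta=0$ both belong to $\mathcal H_\beta(L)$ for large $L$. Their values of $m^{(0)}(v)$ differ by $\theta/f(v)\ge c(\log n)^{-\beta}$.

Let $\bar\varrho_K(r)=\int_r^\infty\varrho_K$. Then
\[
 \mu_j=\int\cos(\Omega y)\,H_K(y)\,\bar\varrho_K\bigl((a_j-v_j-y)/s\bigr)\,dy .
\]
By \eqref{eq:deriv}, the derivatives of order $l\le K$ of $H_K$ and $\bar\varrho_K$ are bounded by $(4K)^l$. Integrating by parts $K$ times gives $|\mu_j|\le2(4K(1+1/s_0)/\Omega)^K=2e^{-K}$ for all $a$ and $s\ge s_0$. The $\alpha_j$ are bounded. By \eqref{eq:change}, the two distributions of the sample are within total variation distance $Cne^{-K}\to0$. Le Cam's two-point inequality completes the proof. \qed

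\subsection{Lemmas}\label{sec:lemmas}

\begin{lemma}\label{lem:signed}
Under Assumption \ref{as:rule}, define for each type
\[
 \nu(t)=(2\varepsilon)^{-J}\sum_{\iota\in\{-1,1\}^J}\Bigl(\prod_je_j\iota_j\Bigr)\kappa(t+\varepsilon\iota).
\]
Then $|\nu|\le\varepsilon^{-J}$, $\nu=0$ outside $Q_\varepsilon$, $\int\nu=1$, and for every $x$,
\begin{equation}\label{eq:signed}
 (2\varepsilon)^{-J}\int_{[-\varepsilon,\varepsilon]^J}\kappa(x+y)\,dy=\int\one_O(x-t)\,\nu(t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The bound follows from $0\le\kappa\le1$. If $t_j\notin[\underline t_j-\varepsilon,\bar t_j+\varepsilon]$, the terms of $\nu(t)$ cancel in pairs by Assumption \ref{as:rule}(iii).

After reflecting coordinates, we may assume that every $e_j=1$. By Assumption \ref{as:rule}(ii), $\kappa$ vanishes when any coordinate is below $\underline t_j$, so $I(x)=\int_{\{t<x\}}\kappa(t)\,dt$ is finite. The right-hand side of \eqref{eq:signed} is $(2\varepsilon)^{-J}\sum_\iota(\prod_j\iota_j)I(x+\varepsilon\iota)$. This equals the left-hand side by inclusion--exclusion. When all coordinates of $x$ are large, the left-hand side is one and the right-hand side is $\int\nu$.
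\end{proof}

In the next two lemmas, $Q$ is any compact box. Call $U:\bR^{J+1}\to\bR$ a \emph{$Q$-superposition} if
\[
 U(a,s)=\int F_\xi(a-s\,t_\xi)\,M(d\xi),
\]
where $M$ is a finite signed measure, $t_\xi\in Q$, the integrand is jointly measurable, and each $F_\xi$ is smooth. We require that the derivatives of $F_\xi$ of each order, including order zero, are bounded uniformly in $\xi$. Such a $U$ is smooth.

\begin{lemma}\label{lem:local}
Let $U$ be a $Q$-superposition, and let $\mathbf n\in\bR^{J+1}$ be a unit vector with $\mathbf n\cdot(t,1)\ne0$ for all $t\in Q$. There is $c\in(0,1/2)$, depending only on $\mathbf n$ and $Q$, with the following property. Let $y_0\in\bR^{J+1}$ and $R>0$. Suppose that, for infinitely many $r\in[-cR,cR]$,
\[
 U(y_0+z+r\mathbf n)=0\quad\text{for all }z\perp\mathbf n\text{ with }|z|\le R .
\]
Then $U=0$ on the ball of radius $cR$ around $y_0$.
\end{lemma}

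\begin{proof}
Choose orthonormal coordinates on $\mathbf n^\perp$. For $t\in Q$, the vector
\[
 w(t)=\frac{(t,1)}{\mathbf n\cdot(t,1)}-\mathbf n
\]
lies in $\mathbf n^\perp$. By compactness, its $\ell^1$ norm in these coordinates is at most some $T\ge1$. Put $c=1/(12\sqrt J\,T)$ and $\delta=R/(2\sqrt J)$. The function $G_\xi(a,s)=F_\xi(a-st_\xi)$ is constant in the direction $(t_\xi,1)$. Therefore
\begin{equation}\label{eq:transport}
 G_\xi(y+r\mathbf n)=G_\xi(y-r\,w(t_\xi)).
\end{equation}

Fix $z_0\perp\mathbf n$ with $|z_0|\le R/2$, and define
\[
 \Phi_K(r)=\int_{\mathbf n^\perp}u_{K,\delta}(z)\,U(y_0+z_0+z+r\mathbf n)\,dz .
\]
Since $u_{K,\delta}$ is supported in $\{|z|\le R/2\}$, the function $\Phi_K$ has infinitely many zeros in $[-cR,cR]$. By \eqref{eq:transport}, derivatives of each $G_\xi$ in $r$ are derivatives along $\mathbf n^\perp$. Hence \eqref{eq:deriv} gives $|\Phi_K^{(K)}|\le C(TK/\delta)^K$, with $C$ independent of $K$. By \eqref{eq:interp}, for $|r|\le cR$,
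\[
 |\Phi_K(r)|\le C(2ecRT/\delta)^K=C(e/3)^K\to0 .
\]
By the law of large numbers, $u_{K,\delta}$ converges weakly to the point mass at zero. Thus $\Phi_K(r)\to U(y_0+z_0+r\mathbf n)$, and this limit is zero.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $U$ be a $Q$-superposition that vanishes on $\cA'\times\mathcal S^*$, where $\cA'$ is open and $\mathcal S^*$ accumulates at $s_0$. If $a^0+(s_0-s^0)Q\subset\cA'$, then $U$ vanishes near $(a^0,s^0)$.
\end{lemma}

\begin{proof}
Let $Z$ be the closed support of $U$. Lemma \ref{lem:local} with $\mathbf n=(0,\dots,0,1)$ shows that $Z$ does not meet $\cA'\times\{s_0\}$. Translate $(a^0,s^0)$ to the origin, and put $\bar s=s_0-s^0$. Then $Z$ does not meet the compact set $\bar sQ\times\{\bar s\}$. If $\bar s=0$, we are done. If $\bar s<0$, replace $(s,Q)$ by $(-s,-Q)$. We may thus assume $\bar s>0$.

Choose a box $Q'=\prod_j[l_j,r_j]$ containing $Q$ in its interior, and $\gamma>0$, such that
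\begin{equation}\label{eq:base}
 Z\cap\bigl((\bar sQ'+[-\gamma,\gamma]^J)\times\{\bar s\}\bigr)=\emptyset .
\end{equation}
With $\lambda=\log(2J)/\gamma$, define
\[
 \Theta(a,s)=\sum_{j=1}^J\bigl(e^{\lambda(a_j-sr_j)}+e^{\lambda(sl_j-a_j)}\bigr).
\]
Since $l_j<t_j<r_j$ for $t\in Q$, we have everywhere
\begin{equation}\label{eq:nonchar}
 (t,1)\cdot\nabla\Theta<0\quad\text{for all }t\in Q .
\end{equation}
Moreover, $\Theta(0,0)=2J$, and $\Theta(a,s)\le2J$ implies $sl_j-\gamma\le a_j\le sr_j+\gamma$ for all $j$. These inequalities also bound $s$ from below. Hence $E=\{\Theta\le2J,\ s\le\bar s\}$ is compact. By \eqref{eq:base}, $E\cap Z$ has no point with $s=\bar s$.

Suppose that the origin belongs to $Z$, and let $y^*$ minimize $\Theta$ over $E\cap Z$. Then $y^*\in\{s<\bar s\}$. By minimality, $U$ vanishes at all points near $y^*$ where $\Theta<\Theta(y^*)$.

By \eqref{eq:nonchar}, the vector $\mathbf n=\nabla\Theta(y^*)/|\nabla\Theta(y^*)|$ satisfies the condition of Lemma \ref{lem:local}. Let $c$ be the corresponding constant. For $z\perp\mathbf n$ with $|z|\le R$, and $r\in[-cR,-cR/2]$, Taylor's theorem gives
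\[
 \Theta(y^*+z+r\mathbf n)\le\Theta(y^*)-\tfrac12cR\,|\nabla\Theta(y^*)|+CR^2<\Theta(y^*)
\]
when $R$ is small. So $U$ vanishes at these points, and Lemma \ref{lem:local} shows that it vanishes on a ball around $y^*$. This contradicts $y^*\in Z$.
\end{proof}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Acerenza, S., Martinez-Iriarte, J., S\'anchez-Becerra, A. and Spini, P.E. (2026). Sharp bounds for within-household encouragement designs with interference. arXiv:2503.14314.
\item Bajari, P., Hong, H. and Ryan, S.P. (2010). Identification and estimation of a discrete game of complete information. \emph{Econometrica}, 78.
\item Balat, J.F. and Han, S. (2023). Multiple treatments with strategic substitutes. \emph{Journal of Econometrics}, 234.
\item Beran, R. and Millar, P.W. (1994). Minimum distance estimation in random coefficient regression models. \emph{Annals of Statistics}, 22.
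\item Boman, J. and Quinto, E.T. (1987). Support theorems for real-analytic Radon transforms. \emph{Duke Mathematical Journal}, 55.
\item Bresnahan, T.F. and Reiss, P.C. (1991). Entry and competition in concentrated markets. \emph{Journal of Political Economy}, 99.
\item Ciliberto, F. and Tamer, E. (2009). Market structure and multiple equilibria in airline markets. \emph{Econometrica}, 77.
\item Gaillac, C. and Gautier, E. (2021). Nonparametric classes for identification in random coefficients models when regressors have limited variation. arXiv:2105.11720.
\item Gautier, E. and Hoderlein, S. (2015). A triangular treatment effect model with random coefficients in the selection equation. arXiv:1109.0362.
\item Harsanyi, J.C. and Selten, R. (1988). \emph{A General Theory of Equilibrium Selection in Games}. MIT Press.
\item Heckman, J.J. and Vytlacil, E. (2005). Structural equations, treatment effects, and econometric policy evaluation. \emph{Econometrica}, 73.
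\item H\"ormander, L. (1990). \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed. Springer.
\item Hoshino, T. and Yanagi, T. (2023). Treatment effect models with strategic interaction in treatment decisions. \emph{Journal of Econometrics}, 236. arXiv:1810.08350.
\item John, F. (1949). On linear partial differential equations with analytic coefficients: unique continuation of data. \emph{Communications on Pure and Applied Mathematics}, 2.
\item Jun, S.J. and Pinkse, J. (2020). Counterfactual prediction in complete information games: point prediction under partial identification. \emph{Journal of Econometrics}, 216.
\item Kline, B. (2015). Identification of complete information games. \emph{Journal of Econometrics}, 189.
\item Kline, B. (2016). The empirical content of games with bounded regressors. \emph{Quantitative Economics}, 7.
\item Lee, S. and Salani\'e, B. (2018). Identifying effects of multivalued treatments. \emph{Econometrica}, 86.
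\item Masten, M.A. (2018). Random coefficients on endogenous variables in simultaneous equations models. \emph{Review of Economic Studies}, 85.
\item Tamer, E. (2003). Incomplete simultaneous discrete response model with multiple equilibria. \emph{Review of Economic Studies}, 70.
\item Wu, H. (2025). Unobserved heterogeneous spillover effects in instrumental variable models. arXiv:2511.22643.
\end{list}

\end{document}
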